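\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{The sharp profile of the localized Gaussian width of $M$-convex hulls,
with exact constants for Lasso and convex aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intersect the convex hull of $M$ points of the Euclidean unit ball with any ball
of radius $s$. We show that the Gaussian width of this set is at most
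$\omega(s\sqrt M)$, where $\omega(r)\le\sqrt{2\log(1+r^2)}$ is an explicit function.
The regular simplex attains the bound up to a factor $1+O(1/\log M)$, uniformly in
$s\in(0,1]$. The same method shows that orthonormal vectors are nearly extremal when
the coefficients range over an $\ell_p$ ball, a permutohedron or an intersection of
such sets. The main tool is a subadditivity inequality for Gaussian averages of
Moreau envelopes.

We deduce the exact minimax constant of high-dimensional convex aggregation in
fixed-design regression, and an oracle inequality for the Lasso that holds for
every design and every tuning parameter.
\end{abstract}

\section{Introduction}

Write $g$ for a standard Gaussian vector, whose dimension will be clear from the
context, and $\zeta$ for a standard normal variable, with density $\varphi$ and
distribution function $\Phi$. A bounded set $T\subset\R^n$ has Gaussian width
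\[
\ell(T)=\E\sup_{u\in T}g^Tu ,
\]
with the convention $\ell(\emptyset)=-\infty$. We denote the $\ell_p$ norm by
$|\cdot|_p$, its unit ball by $B_p$ and the all-ones vector by $\one$. For a random
vector $U$ we put $\Var(U)=\E|U-\E U|_2^2$. The letters $c,C$ stand for positive
absolute constants that may change from line to line.

Our subject is the extremal quantity
\[
\ell^*(n,M,s)=\sup\big\{\ell(T\cap sB_2):\ T\text{ is the convex hull of $M$ points of }
B_2\subset\R^n\big\},\qquad 0<s\le1 .
\]
Extending an estimate of Gordon, Litvak, Mendelson and Pajor \cite{GLMP} for the
$\ell_1$ ball, Bellec \cite[Proposition 1]{Bellec} proved by a refinement of Maurey's
method that
\begin{equation}\label{eq:bellec}
\ell^*(n,M,s)\le 4\sqrt{1\vee\log(4eMs^2)}\ \wedge\ s\sqrt{n\wedge M}.
\end{equation}
He also gave a lower bound of the same order under a one-sided Restricted Isometry
Property. Without localization much more is now known. Mulgund
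\cite[Corollary 2.7]{Mulgund} proved the Simplex Mean Width Conjecture, which says that
\begin{equation}\label{eq:mulgund}
\ell^*(n,M,1)=\sqrt{M/(M-1)}\;\E\max_{j\le M}g_j\qquad\text{for }n\ge M-1 ,
\end{equation}
and distributional versions followed in \cite{Mulgund2,JLTW}. These results concern a
maximum over the vertices of $T$. When $s<1$, the supremum over $T\cap sB_2$ can be
attained on faces of any dimension, and to our knowledge $\ell^*$ had been determined
uniformly in $s$ only up to constant factors.

The aim of this paper is to remove these factors. The answer is given by
\begin{equation}\label{eq:omega}
\omega(r)=\sup\big\{\E[\zeta p(\zeta)]:\ p\ge0,\ \E p(\zeta)=1,\ \Var p(\zeta)\le r^2\big\},
\qquad r\ge0,
\end{equation}
the largest mean of a law whose $\chi^2$ divergence from $N(0,1)$ is at most $r^2$.
We prove that for all $M\ge2$, $n\ge M-1$ and $0<s\le1$,
\begin{equation}\label{eq:summary}
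\omega(s\sqrt M)-\frac{Cs}{\sqrt{\log M}}\ \le\ \ell^*(n,M,s)\ \le\ \omega(s\sqrt M).
\end{equation}

\paragraph{Contributions.}
Section~\ref{s:width} contains the upper bound in \eqref{eq:summary}, which holds in
every dimension and for balls with any center (Theorem~\ref{thm:main}). It also contains
matching lower bounds, including for $n$ much smaller than $M$
(Proposition~\ref{prop:lower}), and an extension from convex combinations to a large
class of coefficient sets (Theorem~\ref{thm:general}). The upper bounds come from a
comparison with orthonormal vectors in which nothing is lost
(Theorem~\ref{thm:comparison}). Section~\ref{s:stat} treats convex aggregation and the
Lasso in fixed-design regression.

\section{Localized Gaussian width of an $M$-convex hull}\label{s:width}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge1$, $M\ge2$, and let $T$ be the convex hull of $M$ points of $B_2\subset\R^n$.
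For every $v\in\R^n$ and every $s>0$,
\begin{equation}\label{eq:main}
\ell\big(T\cap(v+sB_2)\big)\ \le\ \omega(s\sqrt M)\ \le\
\sqrt{2\log(1+Ms^2)}\ \wedge\ s\sqrt M .
\end{equation}
\end{thm}

The second inequality is part of the next lemma, which is proved in
Appendix~\ref{a:omega}.

\begin{lemma}\label{lem:omega}
The function $\omega$ is concave and nondecreasing, and
$0\le\omega(r)\le r\wedge\sqrt{2\log(1+r^2)}$. For $r>0$,
\begin{equation}\label{eq:dual}
\omega(r)=\min_{\tau\in\R}\Big\{\tau+\sqrt{(1+r^2)\,\E(\zeta-\tau)_+^2}\Big\}.
\end{equation}
Moreover $\omega(r)\sim r$ as $r\to0$, and as $r\to\infty$,
\begin{equation}\label{eq:expansion}
\omega(r)^2=2\log(r^2)-\log\log(r^2)+4-\log(16\pi)+o(1).
\end{equation}
\end{lemma}

To state the lower bounds, let $\Lambda^M=\{\theta\in[0,\infty)^M:\sum_j\theta_j=1\}$
and let $\Delta_M=\Lambda^M-\one/M$ be the centered regular simplex. It has dimension
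$M-1$ and lies in $B_2$.

\begin{prop}\label{prop:lower}
\textup{(i)} For all $M\ge2$ and $s\in(0,1]$,
\begin{equation}\label{eq:lower}
\ell(\Delta_M\cap sB_2)\ \ge\ \omega(s\sqrt M)-\frac{Cs}{\sqrt{\log M}}
\ \ge\ \Big(1-\frac{C'}{\log M}\Big)\,\omega(s\sqrt M),
\end{equation}
where $C,C'$ are absolute constants.

\textup{(ii)} Along any sequence of triples $(n,M,s)$ with $s\in(0,1]$, $\log M=o(n)$ and
$M(s^2+1/n)\to\infty$,
\[
\ell^*(n,M,s)=(1+o(1))\,\big(\omega(s\sqrt M)\wedge s\sqrt n\big).
\]
\end{prop}

The proof is in Appendix~\ref{a:lower}. Theorem~\ref{thm:main} and part (i) give
\eqref{eq:summary}. Suppose that $n\ge M-1$ and $M\to\infty$. If $s\sqrt M\to r$, then
$\ell^*(n,M,s)\to\omega(r)$, so $\omega$ cannot be lowered in \eqref{eq:main} at any
point. If $s\to0$ and $Ms^2\to\infty$, then $\omega(s\sqrt M)^2-\ell^*(n,M,s)^2=O(s)$,
and therefore
\begin{equation}\label{eq:three}
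\ell^*(n,M,s)^2=2\log(Ms^2)-\log\log(Ms^2)+4-\log(16\pi)+o(1).
\end{equation}

We do not prove that a regular simplex is the exact maximizer for fixed $M$ and $s<1$.
At $s=1$, the identity \eqref{eq:mulgund} is more precise than \eqref{eq:summary}.
When $n<M-1$, we claim sharpness only in the range of part (ii).

Theorem~\ref{thm:main} is a special case of a more general statement. Given a family
$\mathcal R$ of convex functions from $\R$ to $\R$, define
\begin{align*}
\Theta&=\Big\{\theta\in\R^M:\ \sum_{j=1}^M\rho(\theta_j)\le0\text{ for all }\rho\in\mathcal R\Big\},\\
\Omega(s)&=\sup\big\{M\,\E[\zeta h(\zeta)]:\ h\in L^2,\ M\Var h(\zeta)\le s^2,\
\E\rho(h(\zeta))\le0\text{ for all }\rho\in\mathcal R\big\}.
\end{align*}
Here and below, $L^2$ is the space of functions $h$ with $\E h(\zeta)^2<\infty$. The three
functions $(-t)_+$ and $\pm(t-1/M)$ give $\Theta=\Lambda^M$. In this case the substitution
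$p=Mh$ shows that $\Omega(s)=\omega(s\sqrt M)$. Other examples are the balls $B_p$ for
$1\le p\le\infty$, Orlicz balls, the convex hull of the permutations of a vector, and all
intersections of these sets.

\begin{thm}\label{thm:general}
Let $M\ge2$, let $\Theta\neq\emptyset$ be as above, and let $A$ be an $n\times M$ matrix
with columns in $B_2$. For every $v\in\R^n$ and every $s>0$,
\begin{equation}\label{eq:general}
\ell\big(A\Theta\cap(v+sB_2)\big)\ \le\ \Omega(s)\ \le\
\sup_{b\in\R}\ell\big(\Theta\cap(b\one+sB_2)\big)+\frac{Cs}{\sqrt{\log M}} .
\end{equation}
The supremum is attained at $b=0$ if $\Theta=-\Theta$, and at $b=1/M$ if
$\Theta=\Lambda^M$.
\end{thm}

For instance, $\ell(AB_p\cap sB_2)\le\ell(B_p\cap sB_2)+Cs/\sqrt{\log M}$ for all
$p\in[1,\infty]$. The first inequality in \eqref{eq:general} is proved in the next three
subsections, and the rest of the theorem in Appendix~\ref{a:lower}.

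\subsection{A subadditivity inequality for Moreau envelopes}

We first describe what the classical tools give. Let $\mu_1,\dots,\mu_M$ generate $T$, let
$\lambda>0$, and let $K=\{x:\max_j|\mu_j^Tx|\le\lambda\}$. As is customary in width
computations (see e.g.\ \cite{ALMT}), split $g$ into its projection onto $K$ and a
residual. This gives $\ell(T\cap sB_2)\le\lambda+s\,\E\dist(g,K)$. Talagrand's
transportation inequality \cite{Talagrand} and \v Sid\'ak's inequality \cite{Sidak} yield
\[
\E\dist(g,K)^2\le-2\log\mathbb P(g\in K)\le-2M\log\mathbb P(|\zeta|\le\lambda).
\]
This recovers the first term of \eqref{eq:three} as an upper bound, but not the second
term or the profile $\omega$. Indeed, for orthonormal $\mu_j$ the left side is
$M\E(|\zeta|-\lambda)_+^2$, which is smaller than the right side by a factor of order
$\lambda^2$ when $\lambda$ is large. We avoid this loss by proving an inequality for the
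distance itself.

For a proper lower semicontinuous convex function $V:\R^d\to(-\infty,\infty]$, set
\[
QV(a)=\min_{x\in\R^d}\Big\{V(x)+\frac12|a-x|_2^2\Big\},\qquad
D(V)=\sup_{a\in\R^d}\Big\{\E\,QV(a+g)-\frac12|a|_2^2\Big\}.
\]
The Moreau envelope $QV$ is finite and convex, its gradient is $1$-Lipschitz, and its
convex conjugate is $(QV)^*=V^*+\frac12|\cdot|_2^2$; see \cite{BC}.

\begin{lemma}\label{lem:sub}
For $j=1,\dots,M$, let $V_j:\R^{d_j}\to(-\infty,\infty]$ be lower semicontinuous and convex
with $V_j(0)<\infty$, and let $P_j$ be a $d_j\times n$ matrix of operator norm at most $1$.
Then $V(x)=\sum_jV_j(P_jx)$ satisfies
\[
D(V)\le\sum_{j=1}^MD(V_j).
\]
\end{lemma}

The function maximized in $D(V)$ is concave, so for even $V$ the maximum is at $a=0$.
Taking functions that vanish on a set and are infinite outside it, we find that
nonempty origin-symmetric closed convex sets satisfy
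\[
\E\dist(g,K_1\cap K_2)^2\le\E\dist(g,K_1)^2+\E\dist(g,K_2)^2 .
\]
This is an analogue of Royen's Gaussian correlation inequality \cite{Royen}, with the mean
squared distance in place of $-\log\mathbb P(g\in K)$. The supremum over $a$ plays the role
of the centering hypothesis in the nonsymmetric correlation inequalities of
\cite{NT,MNT}, on which \cite{Mulgund} relies.

The proof builds a supersolution of the heat equation out of solutions, in the spirit of
the semigroup proofs of Brunn--Minkowski type inequalities \cite{BH}. The flow $W_j$ below
was suggested by the martingale transport problem of \cite{BBHK}, and the first inequality
in \eqref{eq:trace} is a case of Rotfel'd's trace inequality \cite{Rotfeld}. No result from
these papers is needed.

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
For a positive semidefinite matrix $S$, let
\[
F(S)=\tr[S(I+S)^{-1}]=\tr[I-(I+S)^{-1}].
\]
If $S_1,\dots,S_M$ are positive semidefinite, then
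\begin{equation}\label{eq:trace}
F\Big(\sum_jP_j^TS_jP_j\Big)\le\sum_jF(P_j^TS_jP_j)\le\sum_jF(S_j).
\end{equation}
For the first inequality, put $N_j=P_j^TS_jP_j$ and $N=\sum_jN_j$. Since
$(I+N)^{-1}\preceq(I+N_j)^{-1}$, we have $\tr[N_j(I+N)^{-1}]\le F(N_j)$, and we sum over $j$.
For the second, $N_j$ has the same nonzero eigenvalues as
$S_j^{1/2}P_jP_j^TS_j^{1/2}\preceq S_j$, and $F$ is monotone.

\emph{Step 1: smooth functions.}
Assume that every $V_j$ is finite with an $L$-Lipschitz gradient. Then $V_j^*$ is
$(1/L)$-strongly convex, so $(QV_j)^*$ is $(1+1/L)$-strongly convex. Hence $\nabla QV_j$ is
$\kappa$-Lipschitz with $\kappa=L/(1+L)<1$. For $t\ge0$ define
\[
U_j(t,a)=\E\,QV_j(a+\sqrt t\,g),\qquad
W_j(t,x)=\max_a\Big\{U_j(t,a)-\frac12|a-x|_2^2\Big\}.
\]
The maximum is that of a strongly concave function. We have
\begin{equation}\label{eq:ends}
W_j(1,0)=D(V_j),\qquad W_j(0,x)=V_j(x).
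\end{equation}
The second identity holds because $QV_j(a)-\frac12|a-x|_2^2\le V_j(x)$, with equality at
$a=x+\nabla V_j(x)$.

For $t>0$ the function $U_j$ is smooth, and it satisfies
$\partial_tU_j=\frac12\tr\nabla^2U_j$ and $0\preceq\nabla^2U_j\preceq\kappa I$. The maximizer
$a=a(t,x)$ solves $x=a-\nabla U_j(t,a)$, so it is smooth by the implicit function theorem.
With $H=\nabla^2U_j(t,a)$, differentiation gives
\[
\nabla W_j=a-x,\qquad\nabla^2W_j=(I-H)^{-1}-I\succeq0,\qquad
\partial_tW_j=\frac12\tr H=\frac12F(\nabla^2W_j).
\]

Now add these functions and invert the transformation:
\[
W(t,x)=\sum_jW_j(t,P_jx),\qquad U(t,a)=\min_x\Big\{W(t,x)+\frac12|a-x|_2^2\Big\}.
\]
For $t>0$, the function $W$ is smooth and is convex in $x$. The minimizer $x=x(t,a)$ solves
$a=x+\nabla W(t,x)$ and is smooth. Therefore
\[
\nabla U=a-x,\qquad\nabla^2U=I-(I+\nabla^2W)^{-1},\qquad\partial_tU=\partial_tW,
\]
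where the derivatives of $W$ are evaluated at $(t,x(t,a))$. Applying \eqref{eq:trace} with
$S_j=\nabla^2W_j(t,P_jx)$, we obtain
\begin{equation}\label{eq:super}
\tr\nabla^2U=F(\nabla^2W)\le\sum_jF(S_j)=2\,\partial_tU .
\end{equation}

Each $U_j$ is continuous at $t=0$ and satisfies $0\le\partial_tU_j\le d_j/2$. So $U_j$ is
Lipschitz in $t\in[0,1]$, uniformly in the space variable, and this property passes to
$W_j$, $W$ and $U$. By \eqref{eq:ends}, $U(0,\cdot)=QV$. It follows that the convex functions
$U(t,\cdot)$ grow at most quadratically, and their gradients at most linearly, uniformly in
$t\in[0,1]$. Also $0\preceq\nabla^2U\preceq I$. For fixed $a$, the function
$J(t)=\E\,U(t,a+\sqrt{1-t}\,g)$ is thus continuous on $[0,1]$ and can be differentiated
under the expectation on $(0,1)$. Gaussian integration by parts and \eqref{eq:super} give
\[
J'(t)=\E\Big[\Big(\partial_tU-\frac12\tr\nabla^2U\Big)(t,a+\sqrt{1-t}\,g)\Big]\ge0 .
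\]
Consequently
\[
\E\,QV(a+g)=J(0)\le U(1,a)\le W(1,0)+\frac12|a|_2^2=\sum_jD(V_j)+\frac12|a|_2^2 ,
\]
which is the claim.

\emph{Step 2: approximation.}
In general, let $V_j^L(x)=\min_y\{V_j(y)+\frac L2|x-y|_2^2\}$ for $L\ge1$. These convex
functions have $L$-Lipschitz gradients and increase to $V_j$ as $L\to\infty$. Hence
$V^L=\sum_jV_j^L\circ P_j$ increases to $V$.

We check that $QV^L$ increases to $QV$. Fix $a$ and let $m=\sup_LQV^L(a)\le QV(a)<\infty$.
The sets $\{x:V^L(x)+\frac12|a-x|_2^2\le m\}$ are nonempty, compact and decreasing in $L$.
They have a common point, which shows that $QV(a)\le m$.

By Step 1, $\E\,QV^L(a+g)-\frac12|a|_2^2\le\sum_jD(V_j^L)\le\sum_jD(V_j)$. Since
$QV^1(a+g)$ is integrable, monotone convergence completes the proof.
\end{proof}

\subsection{Comparison with orthonormal vectors}

Fix $\mu_1,\dots,\mu_M\in B_2\subset\R^n$ and write $\mu_\theta=\sum_j\theta_j\mu_j$. The next
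result is a dual form of Lemma~\ref{lem:sub}. It says that any random choice of
coefficients for the $\mu_j$ is matched by a coordinatewise rule applied to orthonormal
vectors.

\begin{thm}\label{thm:comparison}
Let $\hat\theta$ be a square integrable random vector in $\R^M$, defined on the same
probability space as $g$. There exist $h_1,\dots,h_M\in L^2$ such that
\begin{gather}
\sum_j\E[\zeta h_j(\zeta)]\ge\E[g^T\mu_{\hat\theta}],\qquad
\sum_j\Var h_j(\zeta)\le\Var(\mu_{\hat\theta}),\label{eq:comp1}\\
\E\rho(h_j(\zeta))\le\E\rho(\hat\theta_j)\quad
\text{for all $j$ and all convex }\rho:\R\to\R.\label{eq:comp2}
\end{gather}
\end{thm}

\begin{proof}
Write $\hat\mu=\mu_{\hat\theta}$, and abbreviate $h(\zeta)$ to $h$.

\emph{Step 1: a Lagrangian inequality.}
We claim that for all $\eta\ge0$ and all Lipschitz convex functions $\rho_1,\dots,\rho_M$,
\begin{equation}\label{eq:lagrange}
\E[g^T\hat\mu]-\frac\eta2\Var(\hat\mu)-\sum_j\E\rho_j(\hat\theta_j)
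\le\sum_j\sup_{h\in L^2}\Big\{\E[\zeta h]-\frac\eta2\Var h-\E\rho_j(h)\Big\}.
\end{equation}
It suffices to treat $\eta=1$. The case $\eta>0$ follows by applying it to $\eta\hat\theta$
and $\eta\rho_j(\cdot/\eta)$. The case $\eta=0$ then follows by letting $\eta\downarrow0$,
because the right side is nonincreasing in $\eta$. We may also assume that each $\rho_j$ is
bounded below, since otherwise constant functions $h$ make the right side infinite. Thus
$\rho_j^*(0)<\infty$.

Let $V(x)=\sum_j\rho_j^*(\mu_j^Tx)$. For all $x,y\in\R^n$ and $\theta\in\R^M$,
\[
V(x)\ge x^T\mu_\theta-\sum_j\rho_j(\theta_j),\qquad
\frac12|y-x|_2^2\ge(y-x)^T\mu_\theta-\frac12|\mu_\theta|_2^2 .
\]
Adding these gives $QV(y)\ge y^T\mu_\theta-\frac12|\mu_\theta|_2^2-\sum_j\rho_j(\theta_j)$.
Take $\theta=\hat\theta$ and $y=a+g$ with $a=\E\hat\mu$. After taking expectations, we see
that the left side of \eqref{eq:lagrange} is at most
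$\E\,QV(a+g)-\frac12|a|_2^2\le D(V)$. By Lemma~\ref{lem:sub}, $D(V)\le\sum_jD(\rho_j^*)$.

In dimension one, $Q\rho_j^*(y)=\max_t\{yt-t^2/2-\rho_j(t)\}$, and the maximizer $t_j(y)$ is
a $1$-Lipschitz function of $y$. For $a\in\R$, the function $h=t_j(a+\cdot)$ is in $L^2$, and
\[
\E\,Q\rho_j^*(a+\zeta)-\frac{a^2}2=\E\Big[\zeta h-\frac{(h-a)^2}2-\rho_j(h)\Big]
\le\E[\zeta h]-\frac12\Var h-\E\rho_j(h).
\]
So $D(\rho_j^*)$ is at most the $j$th supremum in \eqref{eq:lagrange}, and the claim is proved.

\emph{Step 2: duality.}
On the Hilbert space $(L^2)^M$, consider the continuous convex functionals
\[
\Gamma_0=\E[g^T\hat\mu]-\sum_j\E[\zeta h_j],\quad
\Gamma_1=\sum_j\Var h_j-\Var(\hat\mu),\quad
\Gamma_{j,\rho}=\E\rho(h_j)-\E\rho(\hat\theta_j),
\]
where $\rho$ runs over the Lipschitz convex functions. We show that the sets
$\{\Gamma\le\eps\}$, for $\Gamma$ in this family and $\eps>0$, have a common point. They are
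weakly closed. For fixed $\eps$, those associated with $\Gamma_1$ and with $\rho(t)=\pm t$
have a bounded, hence weakly compact, intersection. So it is enough to check that finite
intersections are nonempty.

Suppose not. Then there are $\eps>0$ and members $\Gamma_0,\Gamma_1,\dots,\Gamma_k$ of the
family with $\max_i\Gamma_i>\eps$ everywhere. The convex set
\[
\{y\in\R^{k+1}:\ \text{there is }\mathbf h\in(L^2)^M\text{ with }
y_i\ge\Gamma_i(\mathbf h)\text{ for all }i\}
\]
is disjoint from $(-\infty,\eps]^{k+1}$. A separating hyperplane gives weights
$\alpha_i\ge0$ with sum $1$ such that $\sum_i\alpha_i\Gamma_i\ge\eps$ everywhere. At the
constant functions $h_j=\E\hat\theta_j$, Jensen's inequality gives $\Gamma_i\le0$ for all
$i\ge1$. Hence $\alpha_0>0$. Divide by $\alpha_0$, put $\eta=2\alpha_1/\alpha_0$, and collect
the functions $\rho$ attached to the index $j$ into one Lipschitz convex function $\rho_j$.
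We find that the left side of \eqref{eq:lagrange} exceeds the right side by at least
$\eps/\alpha_0$, a contradiction.

A common point satisfies \eqref{eq:comp1}, and it satisfies \eqref{eq:comp2} for Lipschitz
$\rho$. Every convex $\rho:\R\to\R$ is an increasing limit of Lipschitz convex functions, so
\eqref{eq:comp2} follows by monotone convergence.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the first inequality in \eqref{eq:general}]
Let $\mu_1,\dots,\mu_M$ be the columns of $A$. Let $\hat\theta$ be a square integrable random
element of $\Theta$ with $\Var(\mu_{\hat\theta})\le s^2$. Take $h_1,\dots,h_M$ from
Theorem~\ref{thm:comparison} and set $h=\frac1M\sum_jh_j$. By convexity,
\[
M\Var h\le\sum_j\Var h_j\le s^2,\qquad
M\,\E\rho(h)\le\sum_j\E\rho(h_j)\le\E\sum_j\rho(\hat\theta_j)\le0\quad(\rho\in\mathcal R).
\]
So $h$ is admissible in the definition of $\Omega(s)$, and
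$\E[g^T\mu_{\hat\theta}]\le M\,\E[\zeta h]\le\Omega(s)$.

Now let $S$ be a nonempty finite subset of $A\Theta\cap(v+sB_2)$. Choose
$\hat\theta\in\Theta$, with finitely many values, so that $\mu_{\hat\theta}$ maximizes $g^Tu$
over $u\in S$. Then $\Var(\mu_{\hat\theta})\le\E|\mu_{\hat\theta}-v|_2^2\le s^2$, and therefore
$\ell(S)\le\Omega(s)$. Letting $S$ increase to a dense subset proves the first inequality in
\eqref{eq:general}. Theorem~\ref{thm:main} is the case $\Theta=\Lambda^M$.
\end{proof}

In particular, every random element $\hat\theta$ of $\Lambda^M$ satisfies
\begin{equation}\label{eq:random}
\E[g^T\mu_{\hat\theta}]\le\omega\Big(\sqrt{M\Var(\mu_{\hat\theta})}\Big).
\end{equation}
Apart from square integrability, the proof used only that $\hat\theta_j\ge0$ and
$\E\sum_j\hat\theta_j=1$. In this larger class, equality in \eqref{eq:random} is attained for
every $M$ and every value of the variance: take $\mu_j=e_j$ and $\hat\theta_j=p(g_j)/M$, where
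$p$ is the maximizer in \eqref{eq:omega} found in Appendix~\ref{a:omega}.

\section{Statistical applications in fixed-design regression}\label{s:stat}

Throughout this section we observe $y=f_0+\xi$, where $f_0\in\R^n$ is arbitrary and
$\xi\sim N(0,\sigma^2I_n)$. All minimizers are chosen measurably.

\subsection{Convex aggregation}

Let $f_1,\dots,f_M\in\R^n$ satisfy $\frac1n|f_j|_2^2\le R^2$, and let $K$ be their convex
hull. The excess loss of an estimator $\hat f$ is
\[
\mathcal E(\hat f)=\frac1n|\hat f-f_0|_2^2-\min_{f\in K}\frac1n|f-f_0|_2^2 .
\]
Its minimax order is known \cite{Tsybakov,RT}, and Least Squares attains this order
\cite[Theorem 6]{Bellec}. For orthogonal designs and a mean that lies in an $\ell_p$ ball,
exact asymptotic minimax constants go back to Donoho and Johnstone \cite{DJ}. We identify the
constant for arbitrary dictionaries and arbitrary $f_0$. Set
\[
\psi=2\sigma R\sqrt{\frac2n\log\Big(1+\frac{M\sigma}{R\sqrt n}\Big)},\qquad
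\delta=\psi\wedge\frac{\sigma^2M}n .
\]

\begin{thm}\label{thm:agg}
The estimator $\hat f=\argmin_{f\in K}|y-f|_2^2$ satisfies $\E\,\mathcal E(\hat f)\le\delta$.
For every $x>0$, with probability at least $1-e^{-x}$,
\[
\mathcal E(\hat f)\le\big(\sqrt\delta+\sigma\sqrt{2x/n}\big)^2 .
\]
\end{thm}

\begin{proof}
By scaling, assume $\sigma=1$. Put $b=R\sqrt n$ and let $f^*$ be the projection of $f_0$ onto
$K$. Since $(\hat f-y)^T(\hat f-f^*)\le0$,
\[
n\,\mathcal E(\hat f)\le2\xi^T(\hat f-f^*)-|\hat f-f^*|_2^2\le
Z(\xi):=\max_{u\in K-f^*}\{2\xi^Tu-|u|_2^2\}.
\]
The maximizer $\hat u$ is the projection of $\xi$ onto $K-f^*$. Let $t^2=\E|\hat u|_2^2$.
Inequality \eqref{eq:random}, applied with $\mu_j=f_j/b$ and
$\mu_{\hat\theta}=(f^*+\hat u)/b$, gives
\[
\E Z\le2b\,\omega(\sqrt M\,t/b)-t^2 .
\]
The bound $\omega(r)\le r$ yields $\E Z\le M$. The logarithmic bound on $\omega$ yields
$\E Z\le b\,(G(z)-z)$, where $z=t^2/b$ and $G(z)=2\sqrt{2\log(1+Mz/b)}$. The function $G$ is
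increasing and concave. With $w=\log(1+M/b)$, the Cauchy--Schwarz inequality gives
\[
G'(1)^2=\frac2w\Big(\int_0^we^{-u}\,du\Big)^2\le2\int_0^\infty e^{-2u}\,du=1 .
\]
Hence $G(z)-z\le G(1)$, by monotonicity if $z\le1$ and by concavity if $z\ge1$. As
$bG(1)=n\psi$, we have shown that $\E Z\le n\delta$.

Finally, $\nabla Z=2\hat u$, and $Z\ge|\hat u|_2^2$ because $0\in K-f^*$. So $\sqrt{Z+\eps}$ is
$1$-Lipschitz for every $\eps>0$, and hence so is $\sqrt Z$. By Gaussian concentration,
$\sqrt Z\le\sqrt{\E Z}+\sqrt{2x}$ with probability at least $1-e^{-x}$.
\end{proof}

No estimator achieves a smaller constant than the one in $\psi$. The following is proved in
Appendix~\ref{a:minimax}.

\begin{prop}\label{prop:minimax}
Let $M\le n$ and $f_j=R\sqrt n\,e_j$. Along any sequence of parameters with
$M\sigma/(R\sqrt n)\to\infty$ and $\psi\le R^2$,
\[
\inf_{\tilde f}\sup_{f_0\in\R^n}\E\,\mathcal E(\tilde f)=(1+o(1))\,\psi,
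\]
where the infimum is over all estimators, whether or not they take values in $K$.
\end{prop}

\subsection{Lasso}

Let $X$ be an $n\times M$ matrix whose columns satisfy $\frac1n|x_j|_2^2\le1$. The Lasso with
constraint $|\beta|_1\le R$ is Least Squares over the convex hull of the $2M$ points
$\pm Rx_j$. Theorem~\ref{thm:agg} therefore applies with $2M$ in place of $M$. The constant in
front of the logarithmic rate is $2\sqrt2$, compared with $124$ in \cite[Theorem 7]{Bellec}.

For the penalized Lasso, Massart and Meynet \cite{MM} proved an oracle inequality for
arbitrary designs. In the normalization below, it requires $\lambda$ to be at least of order
$\sqrt{\log M}$. Theorem~\ref{thm:comparison} gives an inequality for every $\lambda>0$, with
the best possible remainder.

\begin{thm}\label{thm:lasso}
Let $\lambda>0$ and
$\hat\beta\in\argmin_\beta\{\frac1n|y-X\beta|_2^2+\frac{2\lambda\sigma}{\sqrt n}|\beta|_1\}$. Then
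\[
\frac1n\E|X\hat\beta-f_0|_2^2\le
\min_{\beta\in\R^M}\Big\{\frac1n|X\beta-f_0|_2^2+\frac{2\lambda\sigma}{\sqrt n}|\beta|_1\Big\}
+\frac{\sigma^2M}n\,\E(|\zeta|-\lambda)_+^2 .
\]
Equality holds if $f_0=0$ and $X^TX=nI_M$.
\end{thm}

\begin{proof}
Assume $\sigma=1$, and put $\mu_j=x_j/\sqrt n$ and $\hat\theta=\sqrt n\hat\beta$. Then
$\hat\theta$ minimizes $|y-\mu_\theta|_2^2+2\lambda|\theta|_1$. It is square integrable because
$2\lambda|\hat\theta|_1\le|y|_2^2$. For any fixed $\theta$, the optimality condition gives
$(\mu_{\hat\theta}-y)^T(\mu_{\hat\theta}-\mu_\theta)\le\lambda|\theta|_1-\lambda|\hat\theta|_1$,
that is,
\[
|\mu_{\hat\theta}-f_0|_2^2-|\mu_\theta-f_0|_2^2-2\lambda|\theta|_1
\le2\xi^T(\mu_{\hat\theta}-\mu_\theta)-|\mu_{\hat\theta}-\mu_\theta|_2^2-2\lambda|\hat\theta|_1 .
\]
By Theorem~\ref{thm:comparison}, the expectation of the right side is at most
\[
2\E[\xi^T\mu_{\hat\theta}]-\Var(\mu_{\hat\theta})-2\lambda\E|\hat\theta|_1
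\le\sum_j\big(2\E[\zeta h_j]-\Var h_j-2\lambda\E|h_j|\big).
\]
Let $k_j(t)=(h_j(t)-h_j(-t))/2$. Then $\E[\zeta k_j]=\E[\zeta h_j]$, $\E k_j^2\le\Var h_j$ and
$\E|k_j|\le\E|h_j|$. So the $j$th term is at most
\[
\E\big[2\zeta k_j-k_j^2-2\lambda|k_j|\big]\le\E(|\zeta|-\lambda)_+^2 .
\]
This proves the inequality. If $f_0=0$ and the $\mu_j$ are orthonormal, then
$|\hat\theta_j|=(|\mu_j^T\xi|-\lambda)_+$, which gives equality.
\end{proof}

\appendix

\section{Proof of the lower bounds on the width}\label{a:lower}

Let $g_{(1)}\le\dots\le g_{(M)}$ be the ordered coordinates of a standard Gaussian vector in
$\R^M$, and let $a_j=\E g_{(j)}$. Put $q=\Phi^{-1}$ and $I_j=((j-1)/M,j/M)$, and let $\bar q$
be the step function equal to $a_j$ on $I_j$. We need the following elementary estimate.

\begin{lemma}\label{lem:order}
For all $M\ge2$, we have $\int_0^1(q-\bar q)^2\le C/(M\log M)$.
\end{lemma}

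\begin{proof}
The function $x\mapsto q(e^x)$ is convex, being the inverse of the increasing concave
function $\log\Phi$. Since $\Phi(g_{(j)})$ has the law $\mathrm{Beta}(j,M+1-j)$,
\[
\E\log\Phi(g_{(j)})=-\sum_{i=j}^M\frac1i\ge\log\frac{j-1/2}{M+1/2}.
\]
Jensen's inequality and the symmetry $a_j=-a_{M+1-j}$ show that $t_j=\Phi(a_j)$ satisfies
\[
\frac{j-1/2}{M+1/2}\le t_j\le\frac j{M+1/2}.
\]
In particular $t_j\in I_j$ and $t_1\ge1/(3M)$.

As $t\to0$ we have $\varphi(q(t))\sim t\sqrt{2\log(1/t)}$. Hence
$q'(t)\le C/(t\sqrt{\log(1/t)})$ on $(0,2/3]$. For $j\le\lceil M/2\rceil$ we have $j/M\le2/3$,
and so
\[
|q(t)-a_j|\le\frac{C\,|\log(t/t_j)|}{\sqrt{\log(M/j)}}\qquad\text{for }t\in I_j .
\]
Here $|\log(t/t_j)|$ is at most $2/j$ if $j\ge2$, and at most $\log(3/(Mt))$ if $j=1$.
Integrating, and using symmetry for the remaining indices, we get
\[
\int_0^1(q-\bar q)^2\le\frac CM\sum_{j\le\lceil M/2\rceil}\frac1{j^2\log(M/j)} .
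\]
The terms with $j\le\sqrt M$ contribute at most $C/\log M$ to the sum, and the others at most
$C/\sqrt M$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:general}]
Let $h$ be admissible for $\Omega(s)$. Put $b=\E h(\zeta)$ and
$\theta_j=M\int_{I_j}h(q(t))\,dt$. By Jensen's inequality,
\[
\sum_j\rho(\theta_j)\le M\,\E\rho(h)\le0\quad(\rho\in\mathcal R),\qquad
\sum_j(\theta_j-b)^2\le M\Var h\le s^2 .
\]
So $\theta$ and all its permutations lie in $S_b=\Theta\cap(b\one+sB_2)$. Since
$\int q=\int\bar q=0$,
\[
\ell(S_b)\ge\sum_j\theta_ja_j=M\int_0^1h(q)\,\bar q
=M\,\E[\zeta h]-M\int_0^1(h(q)-b)(q-\bar q).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:order}, the last term has absolute value
at most $Cs/\sqrt{\log M}$. This proves the second inequality in \eqref{eq:general}.

If $\Theta=-\Theta$, then $\frac12(S_b-S_b)$ is contained in $S_0$ and has the same width as
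$S_b$. If $\Theta=\Lambda^M$, then $S_b\subset S_{1/M}$ by the Pythagorean theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) The first inequality is Theorem~\ref{thm:general} for $\Theta=\Lambda^M$, because $\ell$ is
translation invariant. The second follows from Lemma~\ref{lem:omega}, which gives
\begin{equation}\label{eq:omegalow}
\omega(s\sqrt M)\ge s\,\omega(\sqrt M)\ge c\,s\sqrt{\log M}\qquad(0<s\le1).
\end{equation}

(ii) Let $w=\omega(s\sqrt M)\wedge s\sqrt n$. Theorem~\ref{thm:main} and the bound
$\ell(sB_2)\le s\sqrt n$ give $\ell^*\le w$. For the lower bound, note that the assumptions
force $M,n\to\infty$, and fix $\eps\in(0,1)$. We first check that
\begin{equation}\label{eq:liminf}
\liminf\ \omega(\eps s\sqrt M)/w\ge1 .
\end{equation}
Along a subsequence on which $s\sqrt M\to\infty$, this follows from \eqref{eq:expansion}. Along
a subsequence on which $s\sqrt M$ is bounded, we have $M/n\to\infty$, and
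$\omega(\eps s\sqrt M)/(s\sqrt M)$ is bounded away from $0$ by concavity. The ratio in
\eqref{eq:liminf} then tends to infinity.

Let $G$ be an $n\times M$ matrix with independent $N(0,1)$ entries, independent of $g\in\R^n$,
and set
\[
T_G=\frac{G\Delta_M}{(1+\eps)\sqrt n}.
\]
This is a convex hull of $M$ points, and it contains $0$. Gaussian concentration and a union
bound give $\mathbb P(T_G\not\subset B_2)\le Me^{-\eps^2n/2}\to0$.

Let $z=G^Tg/|g|_2$, and let $P$ be the orthogonal projection onto $g^\perp$. Given $g$, the
vector $z$ is standard Gaussian and independent of $PG$. Let $u=u(z)$ be a measurable maximizer
of $z^Tu$ over $\Delta_M\cap\eps sB_2$, and let $H=z^Tu$. Part (i) gives
$\E H\ge(1-o(1))\omega(\eps s\sqrt M)$. The Gaussian Poincar\'e inequality and
\eqref{eq:omegalow} give $\Var H\le\eps^2s^2=o((\E H)^2)$. Given $(g,z)$, the variable
$|PGu|_2^2$ is distributed as $|u|_2^2\chi^2_{n-1}$. By \eqref{eq:liminf}, with probability
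tending to one we therefore have
\[
H\ge(1-\eps)w,\qquad|PGu|_2\le2\eps s\sqrt n,\qquad|g|_2\ge(1-\eps)\sqrt n .
\]
On this event $u'=(1-\eps)(w/H)\,u$ lies in $\Delta_M$, and
\[
|Gu'|_2\le z^Tu'+|PGu'|_2\le(1+\eps)s\sqrt n,\qquad
g^TGu'=|g|_2\,z^Tu'\ge(1-\eps)^2w\sqrt n .
\]
The supremum of $g^Tx$ over $T_G\cap sB_2$ is always nonnegative. Hence
\[
\ell^*(n,M,s)\ge\E\Big[\one_{\{T_G\subset B_2\}}\sup_{x\in T_G\cap sB_2}g^Tx\Big]
\ge(1-o(1))\frac{(1-\eps)^2}{1+\eps}\,w ,
\]
and we let $\eps\to0$.
\end{proof}

\section{Properties of the function $\omega$}\label{a:omega}

\begin{proof}[Proof of Lemma~\ref{lem:omega}]
Monotonicity is clear, $p=1$ shows that $\omega\ge0$, and concavity holds because the standard
deviation is a seminorm. Let $p$ be admissible in \eqref{eq:omega} and put $t=\E[\zeta p]$.
Then $t=\E[\zeta(p-1)]\le r$. Jensen's inequality for the probability measure
$p(x)\varphi(x)\,dx$ gives
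\[
t\,\E[\zeta p]-\E[p\log p]\le\log\E e^{t\zeta}=\frac{t^2}2,\qquad
\E[p\log p]\le\log\E p^2\le\log(1+r^2).
\]
Thus $t^2\le2\log(1+r^2)$.

Let $m_k(\tau)=\E(\zeta-\tau)_+^k$. For every $\tau$,
\[
\E[\zeta p]\le\tau+\E[(\zeta-\tau)_+\,p]\le\tau+\sqrt{(1+r^2)\,m_2(\tau)} .
\]
If $m_2/m_1^2=1+r^2$, then $p=(\zeta-\tau)_+/m_1$ is admissible and gives equality. The ratio
$m_2/m_1^2$ is continuous in $\tau$ and tends to $1$ as $\tau\to-\infty$. As $\tau\to\infty$,
\[
m_k(\tau)=\varphi(\tau)\int_0^\infty x^ke^{-\tau x-x^2/2}\,dx\sim\frac{k!\,\varphi(\tau)}{\tau^{k+1}},
\qquad\text{so that}\qquad\frac{m_2}{m_1^2}\sim\sqrt{8\pi}\,\tau e^{\tau^2/2}.
\]
Hence a suitable $\tau=\tau(r)$ exists for each $r>0$. This proves \eqref{eq:dual}, and shows
that $\omega(r)=\tau+m_2/m_1$.

As $r\to\infty$ we have $\tau\to\infty$, and the last display gives
$\tau^2=2\log(r^2)-\log\log(r^2)-\log(16\pi)+o(1)$. Since $m_2/m_1\sim2/\tau$, we get
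$\omega(r)^2=\tau^2+4+o(1)$, which is \eqref{eq:expansion}. Finally, the choice
$p=1+r\zeta\one_{\{|\zeta|\le1/r\}}$ shows that $\omega(r)/r\to1$ as $r\to0$.
\end{proof}

\section{Proof of the minimax lower bound}\label{a:minimax}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
The upper bound is Theorem~\ref{thm:agg}. For the lower bound we use the independent blocks
prior from the theory of sparse normal means; see \cite{Johnstone}. Assume $\sigma=1$, and put
$b=R\sqrt n$ and $\lambda=\sqrt{2\log(1+M/b)}$. Then $n\psi=2b\lambda$, and the assumptions read
$\lambda\to\infty$ and $b\ge2\lambda$. Fix $\eps\in(0,1/2)$ and set
\[
k=\lceil b/(\eps\lambda)\rceil\le2b/(\eps\lambda),\qquad m=\lfloor M/k\rfloor,\qquad
a=(1-\eps)\lambda .
\]
Since $M/k\ge\eps\lambda M/(2b)$, we eventually have $m-1\ge1+M/b=e^{\lambda^2/2}$.

Form $k$ disjoint blocks of $m$ indices in $\{1,\dots,M\}$, and draw one index uniformly in each
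block, independently. Let $f_0$ equal $a$ at these $k$ indices and $0$ elsewhere. Consider a
block in which the index $J$ was drawn. The posterior mean of the coordinate $i$ of this block is
$a\pi_i$, where $\pi_i=e^{ay_i}/\sum_le^{ay_l}$ and the sum runs over the block. Let $N$ be the
number of indices $i\ne J$ in the block with $\xi_i\ge a$. Then $\pi_J\le e^{a\xi_J}/N$. The
variable $N$ is binomial, and its mean is eventually at least
\[
e^{\lambda^2/2}(1-\Phi(a))\ge e^{\eps\lambda^2/2}.
\]
Since $a\xi_J/\lambda^2\to0$ in probability, it follows that $\pi_J\to0$ in probability.

The posterior mean minimizes the Bayes risk. Averaging over the prior and the noise, every
estimator $\tilde f$ therefore satisfies
\[
\E|\tilde f-f_0|_2^2\ge ka^2\,\E(1-\pi_J)^2=(1-o(1))\,ka^2 .
\]
On the other hand, the average of the $k$ selected elements of the dictionary lies in $K$, at
squared distance $k(a-b/k)^2$ from $f_0$. Using $b^2/k\le\eps b\lambda$ and
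$ka^2\le2b\lambda/\eps$, we conclude that
\[
n\sup_{f_0}\E\,\mathcal E(\tilde f)\ge2ab-\frac{b^2}k-o(ka^2)\ge(2-3\eps-o(1))\,b\lambda .
\]
The $o(1)$ term does not depend on $\tilde f$, and $\eps$ is arbitrary.
\end{proof}

\end{document}
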